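\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cores}{cores}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\Gbar}{\overline{G}}
\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\Q}{{\mathbb Q}}
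\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\case}[1]{\medskip\noindent\underline{\defi{#1}}.}

\title{The degree of irrationality of Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Smooth Fano threefolds fall into $105$ deformation families. We show that, over any field of characteristic $0$, every member of $104$ of these families has a dominant rational map to $\PP^3$ of degree at most $12$, and that $12$ is optimal. In the remaining family we obtain the bound $24$. We also find all the degrees of irrationality that occur in Fano index at least $2$, and we compute the degree of irrationality of every form of the flag threefold.
\end{abstract}

\maketitle

\section{Introduction}

The \defi{degree of irrationality} $\irr_k X$ of an $n$-dimensional variety $X$ over a field $k$ is the least degree of $k(X)$ over a purely transcendental subfield $k(t_1,\dots,t_n)$. It reflects arithmetic as well as geometry. In particular, it is a multiple of the \defi{index} $\ind X$, the greatest common divisor of the degrees of the closed points of $X$. A Fano curve is a conic, so its degree of irrationality is at most $2$. For Fano surfaces, Logan, V\'arilly-Alvarado and Zureick-Brown \cite[Theorem~1.1]{LVZ} proved that the possible values are $1,2,3,4,6$. They proposed Fano threefolds as the next case, and singled out the forms of the flag threefold $W$, the smooth divisor of bidegree $(1,1)$ in $\PP^2\times\PP^2$ \cite[\S4.3]{LVZ}.

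A Fano threefold can have anticanonical degree as large as $64$. The standard constructions that lower the degree start from a point, a line, a conic or an extremal contraction, and none of these need exist over $k$. Nevertheless there is a small uniform bound.

\begin{theorem}\label{thm:main}
Let $X$ be a Fano threefold over a field $k$ of characteristic $0$. Then
\[
\irr_k X\le 12,
\]
except possibly when $X_{\kbar}$ is a divisor of multidegree $(1,1,1,1)$ in $(\PP^1)^4$, $\rank\Pic X=1$, and $X(k)=\emptyset$. In that case $\irr_kX\le 24$. There is a Fano threefold over $\Q(s,t)$ whose degree of irrationality is $12$.
\end{theorem}

We do not know whether the exception is necessary. It can be dropped over local fields (Remark~\ref{rem:local}). When the canonical class is divisible, we can list the values exactly.

\begin{theorem}\label{thm:index2}
Let $X$ be a Fano threefold over a field $k$ of characteristic $0$, of Fano index at least $2$. Then $\irr_kX\in\{1,2,3,4,6,8\}$, and each of these values occurs for some $k$ and $X$. If $X$ is a form of $\PP^3$ or of $W$, then $\irr_kX=\ind X$.
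\end{theorem}

Table~\ref{table} gives bounds for the individual families of Picard rank $1$ over $k$. For instance, a prime Fano threefold of genus $9$ or $12$ always has degree of irrationality at most $2$, whether or not it has a rational point.

\subsection{Related work}

Kuznetsov and Prokhorov \cite{KP23,KP24} studied rationality and unirationality of the geometrically rational Fano threefolds of Picard rank $1$ over $k$. Their results thus bear on when $\irr_kX=1$. Over $\mathbb C$, Cheltsov and Park \cite{CP} treated the degree of irrationality of Fano threefolds that are weighted hypersurfaces, and Chen and Stapleton \cite{CS} showed that it is unbounded on Fano hypersurfaces of growing dimension. For smooth cubic surfaces, \cite{LVZ} and the theorem of Alexeev and Schreieder \cite{AS} together show that the degree of irrationality is $3$ exactly when the index is $3$.

Our starting points are the classifications of Iskovskikh, Mori--Mukai and Prokhorov \cite{IP,MM81,MM83,Pro}. We use three constructions. The first produces maps from vector bundles. On surfaces, this link between rank $2$ bundles and maps to $\PP^2$ is central to Moretti's work \cite{Mor}. We apply it to the bundles of Mukai, in the form established by Bayer, Kuznetsov and Macr\`i \cite{BKM}; their descent over a general base is studied in \cite{Kuz}. The second is projection from a zero-cycle, as in \cite[Lemma~2.1]{LVZ}, which we also need for points that are not independently general. The third produces fibrations from Galois orbits of divisor classes, and then applies \cite{LVZ} to the base or the generic fibre.

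\subsection{Notation}

The field $k$ always has characteristic $0$. Varieties are geometrically integral, and $\Xbar=X_{\kbar}$. A \defi{Fano threefold} is a smooth projective threefold on which $H=-K_X$ is ample. Its \defi{Fano index} is the largest integer dividing $H$ in $\Pic\Xbar$. We put $\bar\rho=\rank\Pic\Xbar$ and $\rho=\rank\Pic X$, so that $\rho$ is the rank of the Galois-invariant part of $\Pic\Xbar$. An object on $\Xbar$ \defi{descends} if it comes from $X$ by base change.

\section{Preliminaries}

\subsection{Degree of Irrationality}

\begin{lemma}\label{lem:basics}
Let $X$ be a variety over $k$.
\begin{enumerate}[leftmargin=*]
\item The index of $X$ divides $\irr_kX$.
\item If $X\dasharrow B$ is dominant with geometrically integral generic fibre $F$, then $\irr_kX\le\irr_{k(B)}F\cdot\irr_kB$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the fibre of a map of degree $d$ over a general $k$-point of projective space is a zero-cycle of degree $d$. For (2), a map $F\dasharrow\PP^m_{k(B)}$ gives a map $X\dasharrow B\times\PP^m$ of the same degree. Compose it with a map of least degree on the factor $B$.
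\end{proof}

\begin{proposition}\label{prop:bundle}
Let $X$ be a smooth projective variety of dimension $n\ge1$ over $k$. Let $E$ be a globally generated vector bundle on $X$ with $c=\deg c_n(E)>0$. Then $\irr_kX\le c$.
\end{proposition}

\begin{proof}
If $\rank E>n$, a general section vanishes nowhere, and the quotient by it is globally generated with the same Chern classes. So we may assume that $\rank E=n$. Let $\PP$ be the space of lines in $\HH^0(X,E)$. Since $E$ is not trivial, $\dim\PP\ge n$. The incidence variety
\[
I=\{(x,[s])\in X\times\PP: s(x)=0\}
\]
is a projective bundle over $X$, whose fibres $I_x$ are linear subspaces of codimension $n$ in $\PP$. A general section has $c$ simple zeros, so the projection $q\colon I\to\PP$ is generically finite of degree $c$.

Choose a general linear subspace $\Lambda\cong\PP^n_k$ of $\PP$. By Bertini's theorem, $q^{-1}(\Lambda)$ is a variety, and it has degree $c$ over $\Lambda$. For general $x$, the intersection $I_x\cap\Lambda$ is one point. Hence $q^{-1}(\Lambda)\to X$ is birational.
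\end{proof}

Taking $E=\OO(D)^{\oplus n}$ recovers the bound $\irr_kX\le D^n$ for a big and base point free divisor $D$ on $X$.

\begin{corollary}\label{cor:SB}
If $X$ is a Brauer--Severi variety, then $\irr_kX=\ind X$.
\end{corollary}

\begin{proof}
Let $d=\ind X$. Then $X$ is birational to the product of a projective space and a Brauer--Severi variety $Y$ of dimension $d-1$. The tangent bundle of $Y$ is globally generated, and its top Chern class has degree $d$. So $\irr_kX\le d$, and Lemma~\ref{lem:basics}(1) gives equality.
\end{proof}

Now let $X\subset\PP^N_k$ be a nondegenerate threefold of degree $\delta$. Call a tuple $(p_1,\dots,p_e)\in X(\kbar)^e$ \defi{good} if its points are linearly independent and projection from their span is generically finite on $\Xbar$. The second condition says that the span misses the embedded tangent space at some smooth point. Thus goodness is an open condition. The empty tuple is good.

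\begin{lemma}\label{lem:project}
Let $(p_1,\dots,p_e)$ be a good tuple.
\begin{enumerate}[leftmargin=*]
\item If $\{p_1,\dots,p_e\}$ is Galois-stable, then $\irr_kX\le\delta-e$.
\item If $e\le N-4$, then $(p_1,\dots,p_e,p)$ is good for general $p$.
\item Let $R\subset\Xbar\times\Xbar$ be a subvariety that dominates both factors. Suppose that every $f\in\kbar(X)$ with $f(p)=f(q)$ for general $(p,q)\in R$ is constant. If $e\le N-5$, then $(p_1,\dots,p_e,p,q)$ is good for general $(p,q)\in R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi\colon\Xbar\dasharrow Y\subset\PP^{N-e}$ be the projection, with $Y$ the closure of its image. It is a composition of $e$ generically finite projections, each from a point on the current image. Each step lowers the product of the degree of the map and the degree of the image by at least $1$. So $\deg\phi\cdot\deg Y\le\delta-e$. In (1), the map $\phi$ is defined over $k$, and we follow it by a general projection $Y\to\PP^3_k$.

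For (2) and (3), fix a smooth point of $Y$, with embedded tangent space $T\cong\PP^3$. The variety $Y$ is nondegenerate. If $N-e\ge4$, then $\phi(p)\notin T$ for general $p$, which proves (2). If $N-e\ge5$, the projection $\tau$ from $T$ is nonconstant on $Y$. By the hypothesis on $R$, the points $\tau\phi(p)$ and $\tau\phi(q)$ are defined and distinct for general $(p,q)\in R$. So $\phi(p)$ and $\phi(q)$ span a line that misses $T$, which proves (3).
\end{proof}

\subsection{Background Material on Fano Threefolds}

\subsubsection{Classification}

Let $X$ be a Fano threefold with $\bar\rho=1$. Then $\Xbar$ is one of the following \cite[\S12.2]{IP}:
\begin{itemize}[leftmargin=*]
\item $\PP^3$ or a quadric;
\item a del Pezzo threefold $V_d$ with $1\le d\le5$, on which $H=2A$, $A^3=d$ and $h^0(A)=d+2$;
\item a \defi{prime} Fano threefold, of Fano index $1$, with $H^3=2g-2$ and genus $g\in\{2,\dots,10,12\}$.
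\end{itemize}

\begin{theorem}[{\cite[Theorem~1.2]{Pro}; see also \cite{KP24}}]\label{thm:prokhorov}
If $\rho=1<\bar\rho$, then either $H^3=12$ or $\Xbar$ is one of the following:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item the flag threefold $W$;
\item $(\PP^1)^3$;
\item the blowup of a quadric along a rational normal quartic, with $H^3=28$;
\item an intersection of divisors of multidegrees $(1,1,0)$, $(1,0,1)$, $(0,1,1)$ in $(\PP^2)^3$, with $H^3=30$;
\item an intersection of three divisors of bidegree $(1,1)$ in $\PP^3\times\PP^3$, with $H^3=20$;
\item a divisor of multidegree $(1,1,1,1)$ in $(\PP^1)^4$, with $H^3=24$.
\end{enumerate}
\end{theorem}

In all the cases listed so far, $|H|$ is base point free \cite[\S2.4]{IP}.

A \defi{pencil} on $\Xbar$ will mean a surjective morphism $\Xbar\to\PP^1$ with connected fibres. A \defi{net} will mean such a morphism to $\PP^2$. We identify either with the pullback of the hyperplane class. When $\rho>1$, we need only the following existence statements.

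\begin{theorem}[Mori--Mukai \cite{MM81,MM83}]\label{thm:MM}
Let $X$ be a Fano threefold.
\begin{enumerate}[leftmargin=*]
\item If $\bar\rho=2$, then $\Xbar$ has a net or is the blowup of a Fano threefold along a smooth curve.
\item If $\bar\rho=3$, then either $\Xbar$ has a pencil, or it has a net and $H^3\ge26$.
\item If $\bar\rho\in\{4,5\}$, then $\Xbar$ has a pencil. Moreover $H^3>24$, unless $\Xbar$ is a divisor of multidegree $(1,1,1,1)$ in $(\PP^1)^4$.
\item If $\bar\rho\ge6$, then $\Xbar\cong\PP^1\times S$ for a del Pezzo surface $S$ of degree $11-\bar\rho$.
\end{enumerate}
\end{theorem}

\begin{remark}
Parts (2) and (3) are read from the tables of \cite{MM81}, including the erratum. For $\bar\rho\ge3$, the description given there exhibits a pencil in every family except nos.\ 9, 13, 14, 16, 19, 20, 23, 29 of rank $3$. For these eight it exhibits a net, and their degrees are $26$, $30$, $32$, $34$, $38$, $38$, $42$, $50$.
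\end{remark}

\subsubsection{Galois descent}\label{sss:descent}

Let $X$ be a smooth projective variety. A Galois-stable set $\{A_1,\dots,A_m\}$ of base point free classes in $\Pic\Xbar$ defines a $k$-morphism from $X$ to a $k$-form of $\prod_i\PP(\HH^0(A_i)^\vee)$.

Let $E$ be a vector bundle on $\Xbar$ with $\End E=\kbar$ that is isomorphic to all its Galois conjugates. A choice of such isomorphisms gives a $2$-cocycle with values in $\kbar^\times$, and hence a class $\beta(E)\in\Br k$. We use the following standard properties; see \cite{AEJ} and \cite[Chapters 4--5]{GS}.
\begin{enumerate}[label=(D\arabic*),leftmargin=*]
\item If $\beta(E)$ has Schur index $m$, then $E^{\oplus m}$ descends to a bundle whose endomorphisms form a division algebra of degree $m$. This algebra acts on cohomology, so $m$ divides $h^i(E\otimes M)$ for all $i$ and all $M\in\Pic X$.
\item On line bundles, $\beta$ is additive, and $\beta(E)$ is split by every field over which $X$ has a point.
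\item We have $\beta(\det E)=(\rank E)\,\beta(E)$.
\item If a line bundle is defined on $X_L$ for a finite extension $L/k$, then the direct sum of its $[L:k]$ conjugates descends. It is the base change of the pushforward to $X$.
\end{enumerate}
Recall also that the order and the Schur index of a Brauer class have the same prime factors.

\subsubsection{Mukai bundles}

\begin{theorem}[Mukai; Bayer--Kuznetsov--Macr\`i \cite{BKM}]\label{thm:mukai}
Let $\Xbar$ be a prime Fano threefold of genus $g=rs\ge6$, where $r\in\{2,3\}$ and $s\ge r$. Up to isomorphism, there is a unique stable bundle $U$ of rank $r$ on $\Xbar$ with $c_1(U)=-H$, $\HH^\bullet(U)=0$ and $\Ext^\bullet(U,U)=\kbar$. Its dual $E$ is globally generated, has no higher cohomology, and has $h^0(E)=r+s$.
\end{theorem}

By uniqueness, $E$ is isomorphic to its conjugates, so $\beta(E)$ is defined.

\begin{lemma}\label{lem:mukai}
With this notation,
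\[
H\cdot c_2(E)=g-1+r-s,\qquad c_3(E)=2r-4,\qquad \chi(E(H))=(g-1)(r+2)+2(r+s).
\]
\end{lemma}

\begin{proof}
Since $H\cdot c_2(X)=24$, Riemann--Roch for $E$ and $E^\vee$ gives
\begin{align*}
r+s&=\phantom{-}\ch_3(E)+\tfrac12H\ch_2(E)+\tfrac1{12}(H^3+24)+r,\\
0&=-\ch_3(E)+\tfrac12H\ch_2(E)-\tfrac1{12}(H^3+24)+r.
\end{align*}
Hence $H\ch_2(E)=s-r$ and $2\ch_3(E)=r+s-4-H^3/6$. The first two formulas follow from $c_2=H^2/2-\ch_2$ and $c_3=2\ch_3-H^3/3+Hc_2$.

The cubic polynomial $P(j)=\chi(E(jH))$ has constant term $r+s$ and quadratic coefficient $(r+2)H^3/4$. By Serre duality, $P(-1)=-\chi(U)=0$. The third formula is the value of $P(1)+P(-1)$.
\end{proof}

\subsubsection{Fibrations}

\begin{lemma}\label{lem:fibration}
If a Fano threefold $X$ has a $k$-morphism onto a projective variety of dimension $1$ or $2$, then $\irr_kX\le12$.
\end{lemma}

\begin{proof}
Let $X\to B$ be the Stein factorization. The variety $B_{\kbar}$ is rationally connected of dimension at most $2$, so it is rational. By generic smoothness and adjunction, the generic fibre is a del Pezzo surface or a conic.

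Del Pezzo surfaces over any field have degree of irrationality at most $6$ \cite[Theorem~1.1]{LVZ}. The same bound holds for every geometrically rational surface. Indeed, such a surface is birational to a del Pezzo surface or to a conic bundle over a conic \cite{Isk}, and in the second case Lemma~\ref{lem:basics}(2) gives the bound $4$. So Lemma~\ref{lem:basics}(2) gives $\irr_kX\le 6\cdot2$, whether $B$ is a curve or a surface.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and \ref{thm:index2}}

We treat first $\bar\rho=1$, then the list of Theorem~\ref{thm:prokhorov}, then $\rho\ge2$. The examples come last.

\case{Geometric rank 1, Fano index at least 2}
Forms of $\PP^3$ are covered by Corollary~\ref{cor:SB}; the values are $1,2,4$. On a form of a quadric, the hyperplane class $A$ has $3A=H$ and $h^0(A)=5$. So $A$ descends by (D1) and (D2), and $\irr_kX\le2$.

On a form of $V_d$ we have $2\beta(A)=0$, so the Schur index of $\beta(A)$ is a power of $2$ dividing $d+2$. For odd $d$, the class $A$ therefore descends. If $d=1$, then $X$ is a double cover of $\PP_k(1,1,1,2)$, so $\irr_kX\le2$. If $d=3$, then $\irr_kX\le A^3=3$. If $d=5$, then $X$ is $k$-rational \cite[Theorem~1.1]{KP23}.

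If $d=2$, then $X$ is a double cover of a Brauer--Severi threefold, so $\irr_kX\le8$. If $d=4$, the Schur index is at most $2$, so $\OO(A)^{\oplus2}\oplus\OO(H)$ descends. This bundle has $c_3=2A^3=8$, so again $\irr_kX\le8$. In both cases, either $A$ descends and $\irr_kX\le d$, or $\beta(A)\ne0$ and every closed point has even degree. So $\irr_kX$ is never $5$ or $7$.

\case{Prime Fano threefolds}
If $g\le7$, then $\irr_kX\le H^3\le12$. For the other genera we use the bundle $E$ of Theorem~\ref{thm:mukai}. By (D3), the Schur index $m$ of $\beta(E)$ is a power of $r$. We now apply (D1), Lemma~\ref{lem:mukai} and Proposition~\ref{prop:bundle}.
\begin{itemize}[leftmargin=*]
\item For $g=8$, take $(r,s)=(2,4)$. Then $m\mid6$, so $E^{\oplus2}$ descends. It has $c_3=2Hc_2(E)=10$, so $\irr_kX\le10$.
\item For $g=9$, take $(r,s)=(3,3)$. Then $m$ divides $\chi(E(H))=52$, so $E$ descends, and $\irr_kX\le c_3(E)=2$.
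\item For $g=10$, take $(r,s)=(2,5)$. Then $m\mid7$, so $E\oplus\OO(H)$ descends. It has $c_3=Hc_2(E)=6$, so $\irr_kX\le6$.
\item For $g=12$, take $(r,s)=(3,4)$. Then $m\mid7$, so $E$ descends, and $\irr_kX\le c_3(E)=2$.
\end{itemize}

This proves $\irr_kX\le12$ whenever $\bar\rho=1$. In Theorem~\ref{thm:prokhorov}, the case $H^3=12$ is immediate. We turn to (a)--(f), and in (a) and (b) we allow any value of $\rho$.

\case{The flag threefold}

\begin{proposition}\label{prop:flag}
If $X$ is a form of $W$, then $\irr_kX=\ind X$, and this number divides $6$.
\end{proposition}

\begin{proof}
By \S\ref{sss:descent}, $X$ is a divisor in a form of $\PP^2\times\PP^2$. Its normal bundle is a line bundle of type $(1,1)$ defined over $k$, which embeds $X$ in $\PP^7_k$ with degree $6$. So $i=\ind X$ divides $6$ and $\irr_kX\le6$. By Lemma~\ref{lem:basics}(1), it remains to prove $\irr_kX\le i$ when $i\le3$.

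We first find a point of degree $i$. The variety $X$ parametrizes the Borel subgroups of a group of type $A_2$. This group comes from a quadratic \'etale algebra $L/k$ and an Azumaya $L$-algebra $B$ of degree $3$ with a unitary involution $\tau$ \cite[\S26]{KMRT}. If $X(F)\ne\emptyset$, then $B\otimes_kF$ is split. When $B\otimes_kF$ is split, $\tau$ is adjoint to a hermitian form $h$ of rank $3$. In that case $X(F)\neq\emptyset$ if and only if the quadratic form $h(v,v)$ in six variables is isotropic over $F$. By Springer's theorem, this holds as soon as $\ind X_F$ is odd.

If $i\le2$, then $B$ is split by an extension of degree prime to $3$, so it is split. For $i=1$ we get $X(k)\ne\emptyset$. For $i=2$, the algebra $L$ must be a field, and $X(L)\ne\emptyset$. If $i=3$, then $B$ is not split, since otherwise $X$ would have a $k$-point. A general $\tau$-symmetric element of $B$ then generates a cubic field $F$ over $k$ such that $B\otimes_kF$ is split. As $\ind X_F$ is odd, $X(F)\ne\emptyset$.

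So there is a field $F$ of degree $i$ with $X(F)\ne\emptyset$. The open Bruhat cell shows that $X_F$ is $F$-rational, which settles $i=1$. In general, the Weil restriction of $X_F$ is $k$-rational. Hence the $i$-tuples with Galois-stable underlying set are dense in $\Xbar^{\,i}$. By Lemma~\ref{lem:project}(2), a general $e$-tuple is good for $e\le4$. For $i=3$, we project from one point of degree $3$ and get $\irr_kX\le6-3$. For $i=2$, we project from two points of degree $2$ and get $\irr_kX\le6-4$.
\end{proof}

\case{Forms of $(\PP^1)^3$}
The tangent bundle is globally generated with $c_3=8$, so $\irr_kX\le8$. Suppose that $X$ has a point of odd degree. Each of the three pencils $F_i$ has $h^0(F_i)=2$. By (D1) and (D2), it is represented by a line bundle over the fixed field of its stabilizer. By (D4), $\bigoplus\OO(F_i)$ descends. This bundle has $c_3=1$, so $X$ is $k$-rational. Thus $\irr_kX$ is $1$ or even.

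\case{Degree 28}
Let $A_1$ be the pullback of the hyperplane class of the quadric, and let $D$ be the exceptional divisor. The class $A_2=2A_1-D$ gives the second contraction to a quadric, and $H=A_1+A_2$. The Galois group exchanges $A_1$ and $A_2$. Over the quadratic field that fixes them, $A_1$ is pulled back from a form of a quadric, so it descends to that field. By (D4), the bundle $\OO(A_1)\oplus\OO(A_2)\oplus\OO(H)$ descends to $k$. Since
\[
28=H^3=A_1^3+A_2^3+3A_1A_2H=4+3A_1A_2H,
\]
this bundle has $c_3=8$. So $\irr_kX\le8$.

\case{Degree 30}
The three nets $A_1,A_2,A_3$ span the nef cone, so the Galois group permutes them, transitively because $\rho=1$. Their sum is $H$, and any two of them map $\Xbar$ birationally onto $W$. Over the cubic field fixing $A_1$ we have $\beta(A_1)=-\beta(A_2+A_3)$. The Schur index of this class divides both $h^0(A_1)=3$ and $h^0(A_2+A_3)=8$, so the class is zero. By (D4), $\bigoplus\OO(A_i)$ descends. It has $c_3=A_1A_2A_3=2$, so $\irr_kX\le2$.

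\case{Degree 20}
Here the two hyperplane classes can have Brauer obstructions of Schur index $4$, and the preceding argument fails. Instead we construct zero-cycles of degree $4$ and project from two of them.

\begin{proposition}\label{prop:twenty}
In case \textup{(e)} of Theorem~\ref{thm:prokhorov}, we have $\irr_kX\le12$.
\end{proposition}

\begin{proof}
Write $\Xbar\subset\PP(V)\times\PP(V')$ as the zero locus of a $3$-dimensional space $\mathcal N$ of bilinear forms. Let $A_1,A_2$ be the hyperplane classes. Each projection is the blowup of a smooth curve of degree $6$ and genus $3$. Such a curve is not planar, so every member of $|A_1|$ or $|A_2|$ is irreducible. The class $H=A_1+A_2$ embeds $X$ in $\PP^{12}_k$ with degree $20$.

\emph{Step 1: an auxiliary quadric.}
By \S\ref{sss:descent}, $X$ lies in a $k$-form $Y$ of $\PP(V)\times\PP(V')$. The divisors of type $(1,1)$ on $Y$ form a Brauer--Severi variety of dimension $15$, in which $\PP(\mathcal N)$ is a twisted plane. Since $\gcd(16,3)=1$, this plane is $\PP^2_k$.

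If $0\ne h\in\mathcal N$ and $h(v,\cdot)=0$ for some $v\ne0$, then the fibre of $\Xbar$ over $[v]$ has positive dimension. So $[v]$ lies on the blown-up curve, the fibre is a line, and $[h]$ is determined by $[v]$. The degenerate forms therefore fill at most a curve in $\PP(\mathcal N)$. Choose a $k$-point $[h]$ outside it.

For a $2$-plane $\ell\subset V$, let $\ell^\perp\subset V'$ be its orthogonal under $h$, and put
\[
\Sigma_\ell=\PP(\ell)\times\PP(\ell^\perp).
\]
These are exactly the products of two lines contained in the divisor $h=0$. They thus form a Galois-stable family, parametrized by a $k$-form $G$ of $\Gr(2,4)$. The Pl\"ucker embedding realizes $G$ as a quadric in a Brauer--Severi variety $P$ of dimension $5$. The class of $P$ is killed by $2$ and its Schur index divides $6$, so that index is at most $2$. Hence the twisted Grassmannian of lines in $P$ has a $k$-point, and by homogeneity its $k$-points are dense. Intersecting these lines with $G$, we find that
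\begin{equation}\label{eq:dense}
\text{the pairs $(\ell_1,\ell_2)$ with $\{\ell_1,\ell_2\}$ Galois-stable are dense in $\Gbar\times\Gbar$.}
\end{equation}

\emph{Step 2: a correspondence on $\Xbar$.}
Let $I=\{(p,\ell)\in\Xbar\times\Gbar:p\in\Sigma_\ell\}$. Its fibre over $p=([v],[v'])$ consists of the planes $\ell$ with $v\in\ell\subset v'^\perp$. So $I$ is a $\PP^1$-bundle over $\Xbar$. Its fibre over $\ell$ is $\Xbar\cap\Sigma_\ell$, which is cut out in $\PP^1\times\PP^1$ by two forms of bidegree $(1,1)$. Thus $I\to\Gbar$ is a surjection of smooth fourfolds, and its general fibre consists of two distinct points. Write $(p,\ell)\mapsto(q,\ell)$ for the resulting birational involution of $I$. Let $R\subset\Xbar\times\Xbar$ be the closure of the set of pairs $(p,q)$ so obtained. It is irreducible and dominates both factors.

We check the hypothesis of Lemma~\ref{lem:project}(3). For $p=([v],[v'])\in\Xbar$, put
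\[
C_p=\{([w],[w'])\in\Xbar: h(w,v')=h(v,w')=0\}.
\]
This is the intersection of a member of $|A_1|$ with a member of $|A_2|$. These are distinct irreducible divisors, so $\dim C_p\le1$ for every $p$. Also $q\in C_p$ if and only if $p\in C_q$, and both hold when $p$ and $q$ lie on a common $\Sigma_\ell$.

Fix a general $p$, and let $\ell$ vary in the fibre of $I$ over $p$. Two of the surfaces $\Sigma_\ell$ through $p$ meet only at $p$. So the second point $q$ moves, and it traces an irreducible curve $\Gamma_p\subset C_p$. This curve contains a general point of $\Xbar$, so it is contracted by neither projection: $A_1\Gamma_p>0$ and $A_2\Gamma_p>0$.

Suppose that a nonconstant $f\in\kbar(X)$ satisfies $f(p)=f(q)$ on $R$. Let $D$ be a general member of the linear system without fixed components defined by $f$, and let $Z$ be its base locus. Since $\dim Z\le1$, the union of the $C_z$ for $z\in Z$ has dimension at most $2$. By symmetry, $C_p$ misses $Z$ for general $p$. As $f$ is constant on $\Gamma_p$, it follows that $D\Gamma_p=0$. On the other hand, $D$ has nonnegative degree on a general ruling of each of the two exceptional divisors. Therefore $D\equiv a_1A_1+a_2A_2$ with $a_1,a_2\ge0$ not both zero, and $D\Gamma_p>0$. This is a contradiction.

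\emph{Step 3: projection.}
Apply Lemma~\ref{lem:project}(3) with $N=12$ and $e=0,2,4,6$ in turn. For $(\ell_1,\dots,\ell_4)$ in a nonempty open subset of $\Gbar^4$, the eight points of $\Xbar\cap\bigcup_j\Sigma_{\ell_j}$ form a good tuple. By \eqref{eq:dense}, we can choose such a quadruple with $\{\ell_1,\ell_2\}$ and $\{\ell_3,\ell_4\}$ Galois-stable. Lemma~\ref{lem:project}(1) then gives $\irr_kX\le20-8=12$.
\end{proof}

\case{Degree 24}
Let $\Xbar$ be a divisor of multidegree $(1,1,1,1)$, with any value of $\rho$. The four pencils $F_i$ form a basis of $\Pic\Xbar$. The threefold contains lines in each of the four coordinate directions, so the $F_i$ span the nef cone, and the Galois group permutes them. If $\rho\ge2$, some orbit has at most two elements, and Lemma~\ref{lem:fibration} gives $\irr_kX\le12$.

If $\rho=1$, then $\irr_kX\le H^3=24$. Let $L$ be the quartic field fixing $F_1$. If $\beta(F_1)\in\Br L$ vanishes, then $\bigoplus\OO(F_i)$ descends. This bundle has $c_3=4$, so $\irr_kX\le4$. By (D2), this applies whenever $X(k)\ne\emptyset$.

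\begin{remark}\label{rem:local}
We have $\cores_{L/k}\beta(F_1)=\beta(H)=0$. Corestriction is injective on Brauer groups of nonarchimedean local fields, and an archimedean local field has no quartic extension. So the exception in Theorem~\ref{thm:main} is not needed over local fields.
\end{remark}

This completes the case $\rho=1$. For $\rho\ge2$, we need to control the Galois orbits of pencils and nets. Intersection theory does this without a list of the extremal rays of each family. We use the inequalities
\begin{equation}\label{eq:KT}
H^3\,(D^3)^2\le(HD^2)^3,\qquad H^3\,(HD^2)\le(H^2D)^2,
\end{equation}
which hold for every nef class $D$ \cite[\S1.6]{Laz}.

\begin{proposition}\label{prop:pencil}
If $H^3>24$ and $\Xbar$ has a pencil, then $\irr_kX\le12$.
\end{proposition}

\begin{proof}
Let $F_1,\dots,F_m$ be the Galois orbit of the pencil. We regard the $F_i$ also as rational functions. Any two are algebraically independent, since their fibres are connected. Three are independent exactly when their intersection number is positive. If no three are independent, the morphism of \S\ref{sss:descent} has image of dimension $1$ or $2$, and Lemma~\ref{lem:fibration} applies. So assume that $t=F_1F_2F_3>0$.

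For $i\ne j$, a general fibre of $(F_i,F_j)$ is a disjoint union of some number $s_{ij}$ of smooth curves with trivial normal bundle. By adjunction each has $H$-degree $2$, so $HF_iF_j=2s_{ij}$. On a general member of $|F_1|$, the restriction of $F_j$ is numerically divisible by $s_{1j}$. Hence $s_{12}s_{13}\mid t$, and likewise after permuting $1,2,3$.

Put $\Pi=s_{12}s_{13}s_{23}$ and $D=s_{23}F_1+s_{13}F_2+s_{12}F_3$. Then $D^3=6\Pi t$ and $HD^2=12\Pi$, so \eqref{eq:KT} gives
\[
H^3\le 48\,\Pi/t^2.
\]
Let $c$ be the least of $s_{12},s_{13},s_{23}$. Then $\Pi\le ct$ and $c^2\le t$. If $t\ge2$, this gives $\Pi/t^2\le c/t\le1/2$, so $H^3\le24$, contrary to our hypothesis. Therefore every independent triple has intersection number $1$, and its three numbers $s_{ij}$ equal $1$.

If $m=3$, then $X$ is $k$-birational to a form of $(\PP^1)^3$, and $\irr_kX\le8$.

Suppose that $m\ge4$. We claim that there are four of the pencils, any three of which are independent. The pencils other than $F_4$ have transcendence degree $3$. By transitivity, the same holds after omitting any one pencil. For $j\ge4$, let $S_j$ be the smallest subset of $\{1,2,3\}$ such that $F_j$ is algebraic over the $F_i$ with $i\in S_j$. Then $|S_j|\ge2$, and by the previous remark the $S_j$ cover $\{1,2,3\}$. If some $S_j$ has three elements, take $F_1,F_2,F_3,F_j$. Otherwise, after renumbering, $S_j=\{1,2\}$ and $S_l=\{1,3\}$ for some $j$ and $l$, and we take $F_2,F_j,F_3,F_l$. This proves the claim.

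The sum $D$ of these four pencils has $D^3=24$ and $HD^2=24$. By \eqref{eq:KT}, $H^3\le24$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:net}
If $H^3\ge26$ and $\Xbar$ has a net whose Galois orbit has at most two elements, then $\irr_kX\le12$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:fibration}, we may assume that the orbit is $\{A_1,A_2\}$ and that $\Xbar\to\PP^2\times\PP^2$ is generically finite. Put
\[
t=A_1^2A_2=A_1A_2^2>0,\qquad x=HA_1A_2,\qquad y=H^2A_1=H^2A_2.
\]
The general fibre of a net is a conic, so $HA_i^2=2$. On a general member of $|A_1|$, the Hodge index theorem for the classes $A_1,A_2,H$ gives
\[
0\le\det\begin{pmatrix}0&t&2\\t&t&x\\2&x&y\end{pmatrix}=t\,(4x-4-ty).
\]
So $0<y\le4(x-1)/t$. Since $t>0$, general members of $|A_1|$ and $|A_2|$ meet in a smooth connected curve. Its canonical divisor has degree $2t-x$, so $x\le2t+2$. The second inequality of \eqref{eq:KT}, with $D=A_1+A_2$, now gives
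\[
H^3\le\frac{4y^2}{2x+4}\le\frac{32(x-1)^2}{t^2(x+2)}\le\frac{16(2t+1)^2}{t^2(t+2)}.
\]
The last expression is at most $25$ when $t\ge2$. Hence $t=1$, and $X$ maps birationally onto a divisor of type $(1,1)$ in a form of $\PP^2\times\PP^2$. This divisor is defined over $k$, so $A_1+A_2$ descends. Therefore $\irr_kX\le(A_1+A_2)^3=6$.
\end{proof}

\case{Picard rank at least 2 over $k$}
We follow the cases of Theorem~\ref{thm:MM}.

If $\bar\rho=2$, the Galois action on $\Pic\Xbar$ is trivial, so both extremal contractions descend. Either Lemma~\ref{lem:fibration} applies, or $X$ is $k$-birational to a Fano threefold with $\bar\rho=1$. In both cases $\irr_kX\le12$.

If $\bar\rho=3$, the Galois group acts through a finite group that fixes a sublattice of corank at most $1$. This group has order at most $2$, so every orbit has at most two elements. If there is a pencil, its orbit defines a morphism to a form of $\PP^1$ or $\PP^1\times\PP^1$, and Lemma~\ref{lem:fibration} applies. If there is none, Proposition~\ref{prop:net} applies.

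If $\bar\rho\in\{4,5\}$, then either Proposition~\ref{prop:pencil} applies or $X$ is the threefold of degree $24$ treated above.

If $\bar\rho\ge6$, then $\Xbar=\PP^1\times S$ with $\deg S\le5$. The class of a pencil has square zero, so every pencil factors through one of the two projections. Those that factor through $S$ have general fibre $\PP^1\times\PP^1$. So the projection to $\PP^1$ is the only pencil with fibres of degree at most $5$. It is therefore Galois-invariant, and Lemma~\ref{lem:fibration} applies.

This proves the upper bounds in Theorem~\ref{thm:main}.

\case{Fano index at least 2}
By \cite[Chapter~12]{IP}, $\Xbar$ is $\PP^3$, a quadric, some $V_d$ with $d\le5$, $W$, $(\PP^1)^3$, or the blowup of $\PP^3$ at a point. In the last case the exceptional divisor is Galois-stable. It contracts to a $k$-point of a Brauer--Severi variety, so $X$ is $k$-rational. In each of the other cases we have shown that $\irr_kX\le8$ and $\irr_kX\ne5,7$. The last assertion of Theorem~\ref{thm:index2} is Corollary~\ref{cor:SB} together with Proposition~\ref{prop:flag}.

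\case{Examples}
Brauer--Severi threefolds over $\Q$ give the values $1$, $2$ and $4$. The flag variety of a central division algebra of degree $3$ over $\Q$ gives the value $3$.

For the value $6$, let $B$ be the division algebra of degree $3$ over $\Q(\sqrt{-1})$ with invariants $1/3$ and $-1/3$ at the two primes above $5$, and $0$ elsewhere. Its corestriction to $\Q$ is trivial, so it has a unitary involution \cite[Theorem~3.1]{KMRT}. Symmetric elements of $B$ are dense among those of $B\otimes_\Q\mathbb R$. After composing with conjugation by a suitable one, we may therefore assume that the involution is definite over $\mathbb R$. Let $X_0$ be the associated form of $W$. It has no real points, so its closed points have even degree. Their residue fields split $B$, so their degrees are also divisible by $3$. Hence $\irr_\Q X_0=\ind X_0=6$.

For the value $8$, let $k=\Q(s_1,t_1,s_2,t_2,s_3,t_3)$, and take the product of the conics attached to the quaternion algebras $(s_i,t_i)$. The residue field of a closed point splits their tensor product, which is a division algebra of degree $8$. So the index is divisible by $8$. This completes the proof of Theorem~\ref{thm:index2}.

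Finally, let $S$ be a smooth hyperplane section of $X_0\subset\PP^7_\Q$. It is a del Pezzo surface of degree $6$ and index $6$. Let $k=\Q(s,t)$, let $C$ be the conic $z^2=sx^2+ty^2$, and put $X=C\times S_k$. This is a Fano threefold. Let $K=\Q((s))((t))$, with its henselian valuation of rank $2$, and let $K'/K$ be a finite extension with $X(K')\ne\emptyset$. Write $[K':K]=ef$, where $e$ is the index of the value groups and $f$ is the residue degree. A point of $S(K')$ specializes to a point over the residue field, so $6\mid f$. If $e$ were odd, the values of $s$ and $t$ would remain independent modulo $2$, and $C(K')$ would be empty. So $2\mid e$. Hence $12$ divides $\ind X_K$, which divides $\ind X$. With the upper bound, this gives $\irr_kX=12$ and completes the proof of Theorem~\ref{thm:main}.
\qed

\medskip

Table~\ref{table} collects the bounds obtained when $\rho=1$. The entries are upper bounds, and we do not claim that all of them are attained.

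\begin{table}[ht]
\centering
\begin{tabular}{c|lcc}
\toprule
$\bar\rho$ & $\Xbar$ & $H^3$ & Bound for $\irr_kX$\\
\midrule
1 & $\PP^3$ & 64 & 4\\
1 & quadric & 54 & 2\\
1 & $V_1,V_2,V_3,V_4,V_5$ & $8,16,24,32,40$ & $2,8,3,8,1$\\
1 & prime, $g\le7$ & $2g-2$ & $2g-2$\\
1 & prime, $g=8,9,10,12$ & $14,16,18,22$ & $10,2,6,2$\\
2, 3 & the families of degree $12$ & 12 & 12\\
2 & in $\PP^3\times\PP^3$ & 20 & 12\\
2 & blowup of a quadric & 28 & 8\\
2 & $W$ & 48 & 6\\
3 & in $(\PP^2)^3$ & 30 & 2\\
3 & $(\PP^1)^3$ & 48 & 8\\
4 & in $(\PP^1)^4$ & 24 & 24\\
\bottomrule
\end{tabular}
\medskip
\caption{Fano threefolds of Picard rank $1$ over $k$.}
\label{table}
\end{table}

\section{Potential additional or future work}

\subsection{The remaining family}
Theorem~\ref{thm:main} leaves open whether a pointless form of a divisor of multidegree $(1,1,1,1)$ can have degree of irrationality greater than $12$. Such a threefold has topological Euler characteristic $8$, so its index divides $8$. An example would therefore need a lower bound that does not come from the index.

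\subsection{Special fields}
Our example with $\irr_kX=12$ is defined over $\Q(s,t)$. We have not determined the largest value over number fields or over local fields. Finite fields would require versions of Theorem~\ref{thm:mukai} and of the generic smoothness arguments in positive characteristic.

\subsection{Singular Fano threefolds}
The proof of Lemma~\ref{lem:fibration} gives the bound $12$ for every geometrically rationally connected threefold that is a Mori fibre space over a base of positive dimension. By the minimal model program, the optimal bound for all geometrically rationally connected threefolds thus depends only on terminal Fano threefolds of rank $1$ over $k$. It would be interesting to know whether a singular one can exceed $12$.

\end{document}
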